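# A short proof of the optimal extinction rates for fast diffusion with strong absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Laurençot proved optimal upper bounds in every $L^r$ norm, near the extinction time, for solutions of $\partial_tu=\Delta u^m-u^q$ with $(N-2)_+/N<m<q<1$ and algebraically decaying initial data. We give a short proof that uses only the comparison principle, Jensen's inequality and the mean value inequality for subharmonic functions. The proof also shows that the $L^\infty$ bound requires no decay of the data, and it gives matching lower bounds for all $r\in[1,\infty]$.

## 1. Introduction

Consider the Cauchy problem

$$
\partial_tu-\Delta u^m+u^q=0\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0. \tag{1}
$$

Throughout, $N\ge1$, the datum $u_0\not\equiv0$ is non-negative, bounded and continuous, and

$$
\frac{(N-2)_+}{N}<m<q<1. \tag{2}
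$$

The solution has an extinction time $T\in(0,\infty)$, meaning that $u(t)\not\equiv0$ for $t<T$ and $u(t)\equiv0$ for $t\ge T$. We set

$$
\alpha=\frac1{1-q},\qquad \beta=\frac{q-m}{2(1-q)},\qquad a=\frac{\alpha}{\beta}=\frac2{q-m}.
$$

**Theorem 1.** *Assume (2).*

*(a) There is $K>0$, depending only on $N,m,q,u_0$, such that*

$$
\|u(t)\|_\infty\le K(T-t)^\alpha,\qquad 0\le t<T.
$$

*(b) Assume in addition that, for some $\kappa_0>0$,*

$$
u_0(x)\le\kappa_0|x|^{-2/(q-m)},\qquad x\ne0. \tag{3}
$$

*Then for every $r\in[1,\infty]$ there is $C_r>0$, depending only on $N,m,q,u_0,r$, such that*

$$
\|u(t)\|_r\le C_r(T-t)^{\alpha-N\beta/r},\qquad 0\le t<T.
$$

### Previous results

Ferreira and Vázquez [5] proved the $L^\infty$ bound for $N=1$ and compactly supported data, by intersection comparison. The borderline case $q=m$ was studied by del Pino and Sáez [4].

Part (b) is the main theorem of Iagar and Laurençot [7, Theorem 1.1], which is the best result I know in the range (2). They first obtain the case $r=1$ from a stationary barrier. They then pass to self-similar variables, derive $L^r$ energy inequalities with the help of the Gagliardo–Nirenberg inequality, and reach $r=\infty$ by Moser iteration. A separate energy argument gives them the matching lower bound for $r=m+1$ when $u_0\in L^{m+1}$, and hence for $r\in[m+1,\infty]$ under (3).

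I know of no other published proof of (b). One could shorten [7] by comparing $u$ with a solution of $\partial_tw=\Delta w^m$ and quoting the $L^1$–$L^\infty$ smoothing effect [6, 10]. That moves the main work into the quoted theorem.

### What is new

The main contribution is the proof in Section 2. It uses no energy estimate, no Sobolev-type inequality, no Moser or De Giorgi iteration and no quoted smoothing theorem. It treats all dimensions at once and applies directly to distributional solutions.

The proof reverses the order of [7]. We first bound $\|u(t)\|_\infty$, without using (3). All the $L^r$ bounds then come from one pointwise inequality. Part (a) without a decay assumption is therefore a by-product. So are the two complements in Section 3: a bound on $\limsup_{t\to T}(T-t)^{-\alpha}\|u(t)\|_\infty$ that is independent of the data, and lower bounds for all $r\in[1,\infty]$ and all data. These statements go beyond those of [7].

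The individual devices are known, and each is proved here in the form needed.

* Step 1 is the scaling argument of Bénilan and Crandall [1]. It is adapted to (1) in [7, Lemma 4.1], where it is used only to prove positivity.
* Step 2 is a test function argument of the type used by Herrero and Pierre [6].
* Steps 3 and 4 are an elementary local version of the Green function method of Bonforte and Vázquez [3], developed for fast diffusion in [2]. The mean value inequality is also applied to a time integral in the uniqueness proof of [6].
* Step 5 uses a smooth version of the barrier in [7, Lemma 2.1].

### Background and notation

As in [7], we take the standard well-posedness theory of (1) as given; see [8, 9] and the introduction of [7]. Precisely, we use the following two facts.

* Problem (1) has a unique non-negative distributional solution that is bounded and continuous on $[0,\infty)\times\mathbb R^N$.
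* (Comparison.) In this class, a subsolution that lies below a supersolution initially stays below it.

In particular $u\le\|u_0\|_\infty$. Integrating the equation in time gives

$$
u(t)-u(s)=\Delta\int_s^tu^m\,d\sigma-\int_s^tu^q\,d\sigma\quad\text{in }\mathcal D'(\mathbb R^N),\qquad 0\le s\le t. \tag{4}
$$

Since $u$ is bounded, (4) may be tested, by density, with any function in $W^{2,1}(\mathbb R^N)$.

We write $B_\rho$ for the ball of radius $\rho$ centred at $0$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Direct differentiation gives

$$
\big|\Delta\langle x\rangle^{-b}\big|\le b(b+2+N)\,\langle x\rangle^{-b-2},\qquad b>0. \tag{5}
$$

The letter $C$ denotes positive constants that depend only on $N,m,q$.

## 2. Proof of Theorem 1

Put

$$
A(t)=(T-t)^{-\alpha}\|u(t)\|_\infty,\qquad 0\le t<T.
$$

We will bound $A\big(\frac{s+T}2\big)$ by a sublinear function of $A(s)$.

### Step 1. Time monotonicity and normalisation

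Let $\lambda\ge1$ and $\mu=\lambda^{-1/(1-m)}\le1$, so that $\lambda\mu=\mu^m$. The function $w(t,x)=\mu\,u(\lambda t,x)$ satisfies $w(0)\le u_0$ and, since $q>m$,

$$
\partial_tw-\Delta w^m+w^q=(\mu^q-\mu^m)\,u(\lambda t,x)^q\le0.
$$

By comparison $w\le u$, that is, $u(\lambda t)\le\lambda^{1/(1-m)}u(t)$. In particular,

$$
u(t_2)\le 2^{1/(1-m)}u(t_1)\quad\text{in }\mathbb R^N,\qquad T/2\le t_1\le t_2\le T.
$$

Now fix $s\in[T/2,T)$ and $x_0\in\mathbb R^N$. Set $\tau=T-s$ and

$$
v(\sigma,y)=\tau^{-\alpha}u\big(s+\tau\sigma,\;x_0+\tau^{-\beta}y\big),\qquad f=v(0,\cdot).
$$

Since $\alpha-1=m\alpha+2\beta=q\alpha$, the function $v$ solves the same equation as $u$, and so satisfies (4). Moreover $\|f\|_\infty=A(s)$, $v(1)\equiv0$, and

$$
v(\sigma_2)\le C\,v(\sigma_1)\quad\text{in }\mathbb R^N,\qquad 0\le\sigma_1\le\sigma_2\le1. \tag{6}
$$

### Step 2. Extinction bounds the local mass

Let $\varphi=c\,\langle y\rangle^{-N-1}$, with $c$ chosen so that $\int\varphi=1$. By (5), $|\Delta\varphi|\le C\varphi$. Put $Y=\int f\varphi$, which is finite.

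Test (4) for $v$ on the time interval $[0,1]$ with $\varphi$. Using $v(1)\equiv0$, then (6), then Jensen's inequality, we get

$$
Y=\int_0^1\!\!\int\big(v^q\varphi-v^m\Delta\varphi\big)\,dy\,d\sigma\le C\int(f^q+f^m)\,\varphi\,dy\le C\,(Y^q+Y^m).
$$

Since $m,q<1$, this forces $Y\le C$. Hence

$$
\int_{B_1}f\,dy\le C. \tag{7}
$$

### Step 3. The mean value inequality

Let $W(y)=\int_0^{1/2}v(\sigma,y)^m\,d\sigma$. By (6),

$$
C^{-1}\,v(\tfrac12)^m\le W\le C f^m. \tag{8}
$$

By (4),

$$
\Delta W=v(\tfrac12)-f+\int_0^{1/2}v^q\,d\sigma\ \ge\ -A(s).
$$

So the continuous function $W+A(s)|y|^2/(2N)$ is subharmonic, and for every $\rho>0$,

$$
W(0)\le\frac1{|B_\rho|}\int_{B_\rho}W\,dy+\rho^2A(s).
$$

Inserting (8) and using Jensen's inequality, we obtain

$$
v(\tfrac12,0)^m\le C\Big(\frac1{|B_\rho|}\int_{B_\rho}f\,dy\Big)^{m}+C\rho^2A(s). \tag{9}
$$

### Step 4. Proof of (a)

The supremum of $v(\frac12,0)$ over $x_0\in\mathbb R^N$ equals $2^{-\alpha}A\big(\frac{s+T}2\big)$. Thus (7) and (9) give a constant $C_*\ge1$, depending only on $N,m,q$, such that

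$$
A\Big(\frac{s+T}2\Big)^m\le C_*\big(\rho^{-Nm}+\rho^2A(s)\big),\qquad \frac T2\le s<T,\quad 0<\rho\le1. \tag{10}
$$

Let $\theta=N/(Nm+2)$. Since $m>(N-2)/N$, we have $\theta<1$. We can therefore choose $K\ge1$ so large that

$$
2C_*K^{m\theta}\le K^m\qquad\text{and}\qquad K\ge(T/4)^{-\alpha}\|u_0\|_\infty.
$$

The second condition gives $A\le K$ on $[0,3T/4]$. If $s\in[T/2,T)$ and $A(s)\le K$, then (10) with $\rho=K^{-1/(Nm+2)}$ gives

$$
A\Big(\frac{s+T}2\Big)^m\le2C_*K^{m\theta}\le K^m.
$$

The interval $[T/2,3T/4]$ and its successive images under $s\mapsto(s+T)/2$ cover $[T/2,T)$. By induction, $A\le K$ on $[0,T)$. This proves (a).

### Step 5. Proof of (b)

Let $S(x)=\kappa\langle x\rangle^{-a}$. Since $am+2=aq$ and $q>m$, inequality (5) shows that, for large $\kappa$,

$$
\Delta S^m\le C\kappa^m\langle x\rangle^{-aq}\le S^q.
$$

For large $\kappa$ we also have $u_0\le S$, because $u_0$ is bounded and satisfies (3). Fix such a $\kappa$. By comparison, $u(t)\le S$ for all $t\ge0$. Combining this with (a) and using $a\beta=\alpha$, we find

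$$
u(t,x)\le\min\big\{K(T-t)^\alpha,\ \kappa|x|^{-a}\big\}=(T-t)^\alpha\,g\big((T-t)^\beta x\big),
$$

where $g(y)=\min\{K,\kappa|y|^{-a}\}$.

By (2), $q-m<1-m<2/N$, so $a>N$. Hence $g\in L^r(\mathbb R^N)$ for every $r\in[1,\infty]$, and

$$
\|u(t)\|_r\le\|g\|_r\,(T-t)^{\alpha-N\beta/r}.
$$

This completes the proof of Theorem 1. ∎

## 3. Two complements

The same inequalities give two further statements. Neither requires (3). The second contains Theorem 1.2 and Corollary 1.3 of [7], and shows that the rate in Theorem 1(b) is optimal for every $r$.

**Proposition 2.** *Assume (2).*

*(i) There is a constant $C$, depending only on $N,m,q$, such that*

$$
\limsup_{t\to T}\,(T-t)^{-\alpha}\|u(t)\|_\infty\le C.
$$

*(ii) For every $r\in[1,\infty]$ there is $c_r>0$, depending only on $N,m,q,u_0,r$, such that*

$$
\|u(t)\|_r\ge c_r(T-t)^{\alpha-N\beta/r},\qquad 0\le t<T.
$$

*Here the norm is allowed to be infinite.*

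*Proof.* (i) Let $\ell=\max\{1,\limsup_{t\to T}A(t)\}$, which is finite by Theorem 1(a). Take $\rho=\ell^{-1/(Nm+2)}$ in (10) and let $s\to T$. Since $C_*\ge1$, this gives $\ell^m\le2C_*\ell^{m\theta}$. Hence $\ell\le(2C_*)^{1/(m(1-\theta))}$.

(ii) From time $t$ on, compare $u$ with the solution of $z'=-z^q$, $z(t)=\|u(t)\|_\infty$. This solution vanishes after a time $\|u(t)\|_\infty^{1-q}/(1-q)$, which must therefore be at least $T-t$. We obtain the classical bound

$$
A(t)\ge(1-q)^\alpha,\qquad 0\le t<T,
$$

which is the case $r=\infty$.

Now let $r<\infty$ and $s\in[T/2,T)$. In the notation of Step 1, the norm

$$
\|f\|_r=(T-s)^{-\alpha+N\beta/r}\|u(s)\|_r
$$

does not depend on $x_0$. Apply Hölder's inequality in (9), take the supremum over $x_0$, and use $A(s)\le K$. For every $\rho>0$ we get

$$
(1-q)^{\alpha m}\le A\Big(\frac{s+T}2\Big)^m\le C\rho^{-Nm/r}\|f\|_r^m+C\rho^2K.
$$

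Choose $\rho$ so that the last term equals $\frac12(1-q)^{\alpha m}$. This gives a positive lower bound for $\|f\|_r$ that is independent of $s$, which is the claim on $[T/2,T)$.

On the compact interval $[0,T/2]$, the function $t\mapsto\|u(t)\|_r$ is positive, and it is lower semicontinuous by Fatou's lemma. It is therefore bounded below there by a positive constant. Decreasing $c_r$ if necessary completes the proof. ∎
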